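\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Mod}{\mathrm{mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Global Dimension of Schur Algebras]{The Global Dimension of
Schur Algebras from the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

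\begin{abstract}
We give a short proof of Parker's formulas for the global dimension of the
Schur algebras $S(2,r)$, $S_q(2,r)$ and $S(3,r)$. We first reduce the
problem to the Weyl filtration dimension of products of symmetric powers.
We then bound this from above with the Koszul complex, and from below by
taking a trace. The same argument determines the global dimension of
$S(n,r)$ for $n<2p$, and of $S_q(n,r)$ for $n<2l$ when $q$ is a primitive
$l$th root of unity.
\end{abstract}

\maketitle

\section*{Introduction and Background}

For $r\le n$, Totaro~\cite{totaro} found the global dimension of the Schur
algebra $S(n,r)$, and Donkin~\cite[4.8]{donkbk} found that of $S_q(n,r)$.
Parker~\cite[theorems 3.7, 3.10 and 5.13]{parker1} computed it for
$S(2,r)$, $S_q(2,r)$ and $S(3,r)$, and showed that in these cases it is
twice the good filtration dimension. Her proof passes through the good
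filtration dimension of every simple module, and for $n=3$ it rests on
explicit $p$-filtrations of the induced modules. Her later
paper~\cite{parker2} uses translation functors and strong linkage to treat
$p>n$ and $p=n\mid r$, together with the quantum analogues. It does not
reach $S(3,r)$ when $p=2$, or when $p=3\nmid r$. Maliakas~\cite{mal} gives
another proof for $n=2$, and Cruz and Erdmann~\cite{cruzerd} treat
$S(n,2p)$ for $p\le n<2p$.

In this paper we prove all three of Parker's global dimension theorems
(Corollary~\ref{cor:main} and Theorem~\ref{thm:quantum}) by one argument,
which works for all $n<2p$. It needs no $p$-filtrations, translation
functors or alcove geometry. It does not give the good filtration
dimensions of the individual simple modules, which are also computed
in~\cite{parker1}.

Several of the ideas are known. Proposition~\ref{propn:twice} and its
proof, which we include, are due to Mazorchuk and Ovsienko~\cite{mazovs}.
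The reduction to symmetric powers and the induction in
Lemma~\ref{lem:upper} follow~\cite[section 5]{parker2}, which builds
on~\cite{totaro} and~\cite[4.8]{donkbk}. The vanishing of traces used in
Lemma~\ref{lem:trace} goes back to Benson and Carlson~\cite{bencar}, and
Gruber~\cite{gruber} studies tensor products of tilting complexes modulo
negligible modules systematically. What we add is the use of this trace on
the Koszul complex, which with Lemma~\ref{lem:mono} replaces the
translation functors of~\cite{parker2}, and the cancellation in
Lemma~\ref{lem:cancel}, which settles the case $p=3\nmid r$.

We now fix notation. Let $k$ be an algebraically closed field, of
characteristic $p>0$ until Section~\ref{sect:quantum}. Let $G=\GL_n(k)$
with $n\ge2$, and let $\Mod(G)$ be the category of finite dimensional
rational $G$-modules. A module has a \emph{good filtration} if it is
filtered by induced modules $\nabla(\lambda)$, and a \emph{Weyl filtration}
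if it is filtered by Weyl modules $\Delta(\lambda)$. It is \emph{tilting}
if it has both. We write $E$ for the natural module, $S^a$ and $\Lambda^j$
for its symmetric and exterior powers, and $D=\Lambda^n$. We put $S^a=0$
for $a<0$. The following standard facts are all that we use about $G$.
General references are~\cite{donkbk}, \cite{green} and~\cite{jantz}.

\begin{enumerate}
\item[(P1)] The $S(n,r)$-modules are the polynomial $G$-modules of degree
$r$, and their $\Ext$ groups over $S(n,r)$ and over $G$
agree~\cite[2.2d]{donk1}. The algebra $S(n,r)$ is quasi-hereditary, with
standard modules $\Delta(\lambda)$, and has a simple preserving duality.
The direct sum of the modules
$S^\alpha=S^{\alpha_1}\otimes\cdots\otimes S^{\alpha_n}$ with
$\alpha_1+\cdots+\alpha_n=r$ is an injective cogenerator.

\item[(P2)] The modules with a good filtration are closed under tensor
products, as are those with a Weyl filtration~\cite[II, 4.21]{jantz}. The
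modules $\Lambda^j$, $D^{-1}$ and $E^*$ are tilting. For $a\ge0$ we have
$S^a=\nabla(a,0,\ldots,0)$, so $\End_G(S^a)=k$.

\item[(P3)] There is an idempotent $e\in S(n,r)$ with
$eS(n,r)e\cong S(n-1,r)$ such that each $e\Delta(\lambda)$ is a Weyl module
or zero~\cite[6.5]{green}.

\item[(P4)] For $a>0$ the Koszul complex
$$
0\to\Lambda^n\otimes S^{a-n}\to\cdots\to\Lambda^2\otimes S^{a-2}
\to E\otimes S^{a-1}\to S^a\to0 \leqno{(K_a)}
$$
is exact. Its differential $\kappa$ is the inclusion
$\Lambda^j\to\Lambda^{j-1}\otimes E$ followed by multiplication into the
symmetric power. For $j=n$ we may identify $\Lambda^{n-1}$ with
$D\otimes E^*$ so that this inclusion is $D$ tensored with the coevaluation
$k\to E^*\otimes E$. If $p\nmid a$ then $(K_a)$ splits, since the de Rham
differential $d$ satisfies $d\kappa+\kappa d=a$. In that case $S^a$ is a
direct summand of $E\otimes S^{a-1}$.

\item[(P5)] There are natural isomorphisms $M\otimes N\cong N\otimes M$,
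and $\Mod(G)$ has duals, traces and partial traces. The scalar
$\delta(M)=\tr(1_M)\in k$ is multiplicative on tensor products. We have
$\delta(D)=1$ and $\delta(E)=n$. For $n\le p$ and $a\ge0$ we have
$\delta(S^a)=(a+1)(a+2)\cdots(a+n-1)/(n-1)!$.

\item[(P6)] If $n=p=2$ then $E$ is the Steinberg module. The functors
$V\mapsto E\otimes V\frob$ and $V\mapsto D\otimes E\otimes V\frob$, where
$\mathrm F$ is the Frobenius twist, give a Morita equivalence from
$S(2,s)\times S(2,s-1)$ to $S(2,2s+1)$. The second factor is omitted if
$s=0$. See~\cite[II, 10.5]{jantz} or~\cite[section 4]{donk4}.
\end{enumerate}

\section{Weyl filtration and global dimensions}

Let $A$ be a quasi-hereditary algebra with a simple preserving duality
$^\circ$. We recall some facts from~\cite{ringel}
and~\cite[Appendix]{donkbk}. The global dimension $\glob(A)$ is finite. If
$X$ has a Weyl filtration and $Y$ has a good filtration, then
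$\Ext^i(X,Y)=0$ for $i>0$. Every module with a good filtration is a
quotient of a tilting module by a submodule with a good filtration.
Finally, $T^\circ\cong T$ for every tilting module $T$.

\begin{defn}
The \emph{Weyl filtration dimension} $\wfd(M)$ of a module $M\ne0$ is the
largest $i$ such that $\Ext^i(M,\nabla(\lambda))\ne0$ for some $\lambda$.
Equivalently~\cite[proposition 3.4]{fripar}, it is the least length of a
left resolution of $M$ by modules with Weyl filtrations. We put
$\wfd(0)=-\infty$. The \emph{good filtration dimension} is
$\gfd(M)=\wfd(M^\circ)$. We write $\gfd(A)$ for the maximum of $\gfd(M)$
over all $A$-modules $M$. It is also the maximum of $\wfd(M)$.
\end{defn}

\begin{propn}[Mazorchuk--Ovsienko]\label{propn:twice}
If $I$ is an injective cogenerator for $A$, then $\gfd(A)=\wfd(I)$ and
$\glob(A)=2\gfd(A)$.
\end{propn}
\begin{proof}
Let $d=\gfd(A)$ and $t=\glob(A)$. Every module embeds in a sum of copies of
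$I$, and is a quotient of a sum of copies of $I^\circ$. The functors
$\Ext^d(-,\nabla(\lambda))$ are right exact, so $\wfd(I)=d$. The functor
$\Ext^t(-,-)$ is right exact in each variable, so $t$ is the largest degree
in which $\Ext^*(I,I^\circ)$ is non-zero.

As $I$ has a good filtration, it has a resolution by tilting modules whose
kernels have good filtrations. By dimension shifting the $d$th kernel also
has a Weyl filtration. This gives a tilting resolution
$$0\to T_d\xrightarrow{\ \partial\ }T_{d-1}\to\cdots\to T_0\to I\to0.$$
There are no higher extensions between tilting modules, so
$\Ext^*(I,I^\circ)$ is the cohomology of the total complex of
$\Hom(T_\bullet,T_\bullet^\circ)$. Hence $t\le2d$, and we may assume $d>0$.

After cancelling summands we may assume that $\partial$ is a radical map,
that is, none of its components between indecomposable summands is an
isomorphism. We still have $T_d\ne0$, since $\wfd(I)=d$. Now
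$\Ext^{2d}(I,I^\circ)$ is the quotient of $\Hom(T_d,T_d^\circ)$ by the maps
of the form $f\partial+\partial^\circ f'$. These maps are all radical, so
an isomorphism $T_d\to T_d^\circ$ has non-zero class. Thus $t=2d$.
\end{proof}

The definition of $\wfd$ applies also in $\Mod(G)$, and by (P1) the two
meanings agree for an $S(n,r)$-module. We use the next lemma throughout.

\begin{lem}\label{lem:rules}
The following hold in $\Mod(G)$.
\begin{enumerate}
\item[(i)] $\wfd(M\oplus N)=\max\{\wfd(M),\wfd(N)\}$.
\item[(ii)] If $0\to X_t\to\cdots\to X_0\to M\to0$ is exact, then
$\wfd(M)\le\max_i\{\wfd(X_i)+i\}$.
\item[(iii)] $\wfd(M\otimes N)\le\wfd(M)+\wfd(N)$. In particular, tensoring
with a tilting module does not increase $\wfd$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from the additivity of $\Ext$ and its long exact
sequence. For (iii), tensor together two resolutions by modules with Weyl
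filtrations and use (P2).
\end{proof}

Write $g(n,r)=\gfd(S(n,r))$. By Proposition~\ref{propn:twice} and (P1),
\begin{equation}\label{eq:reduce}
\glob(S(n,r))=2g(n,r)\qquad\text{and}\qquad
g(n,r)=\max_{\alpha_1+\cdots+\alpha_n=r}\wfd(S^\alpha).
\end{equation}

\section{Upper bounds}

In this section we bound $g(n,r)$ by induction along the Koszul complex.

\begin{lem}\label{lem:upper}
Suppose $n<2p$ and let $h=\min\{n,p\}$. Then $g(n,r)\le(h-1)\fl{r/p}$.
\end{lem}
\begin{proof}
By~\eqref{eq:reduce} and Lemma~\ref{lem:rules}(iii) it is enough to show
that $\wfd(S^a)\le(h-1)\fl{a/p}$ for all $a$. We use induction on $a$, the
case $a\le0$ being clear. If $p\nmid a$ then $S^a$ is a summand of
$E\otimes S^{a-1}$, so $\wfd(S^a)\le\wfd(S^{a-1})$ and we are done. If
$a=pm>0$ then $(K_a)$ gives
$$\wfd(S^a)\le\max_{1\le j\le n}\{\wfd(S^{a-j})+j-1\}.$$
A term with $j\le h$ is at most $(h-1)(m-1)+(h-1)$. A term with $j>h$ has
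$h=p<j<2p$, and so is at most $(h-1)(m-2)+2(h-1)$. Both of these equal
$(h-1)m$.
\end{proof}

When $n=p$ and $p\nmid r$ we can do better. Each $S^\alpha$ is then a
summand of a module with a tensor factor $E$, and tensoring with $E$ splits
off part of the last term of the Koszul complex.

\begin{lem}\label{lem:cancel}
Suppose $n=p\ge3$ and $p\nmid r$. Then $g(n,r)\le(p-2)\fl{r/p}$.
\end{lem}
\begin{proof}
Put $u(a)=\wfd(E\otimes S^a)$. We first show by induction that
\begin{equation}\label{eq:u}
u(a)\le(p-2)\fl{a/p}.
\end{equation}
This is clear for $a\le0$, and if $p\nmid a$ then $u(a)\le u(a-1)$ as
before. So let $a=pm>0$ and $b=a-p$. Tensoring $(K_a)$ with $E$ gives an
exact sequence
$$0\to X_{p-1}\xrightarrow{\ \partial\ }X_{p-2}\to\cdots\to X_0\to
E\otimes S^a\to0,\qquad X_i=E\otimes\Lambda^{i+1}\otimes S^{a-i-1}.$$
For $i\le p-2$, induction gives $\wfd(X_i)+i\le(p-2)(m-1)+(p-2)=(p-2)m$.

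It remains to deal with $X_{p-1}$. By (P4), and omitting a tensor factor
$D$, the map $\partial$ is the composite
$$E\otimes S^b\to E\otimes E^*\otimes E\otimes S^b\to
E\otimes E^*\otimes S^{b+1}$$
of coevaluation and multiplication. Hence $\partial$ followed by the
evaluation $E\otimes E^*\to k$ is the multiplication map
$\mu:E\otimes S^b\to S^{b+1}$. Now $(K_{b+1})$ splits, so
$E\otimes S^b=Y\oplus Z$, where $\mu$ maps $Y$ isomorphically onto
$S^{b+1}$ and $Z=\ker\mu$ is isomorphic to a summand of
$\Lambda^2\otimes S^{b-1}$. It follows that $\partial|_Y$ is a split
injection. Factoring out $Y$ and $\partial Y$ leaves an exact sequence in
which $X_{p-1}$ is replaced by $Z$, and $X_{p-2}$ by one of its summands.

As $p\nmid b-1$, the module $S^{b-1}$ is a summand of $E\otimes S^{b-2}$.
(If $b=0$ then these modules and $Z$ are zero.) Therefore
$$\wfd(Z)+p-1\le u(b-2)+p-1\le(p-2)(m-2)+p-1\le(p-2)m,$$
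where the last step uses $p\ge3$. Lemma~\ref{lem:rules}(ii) now
gives~\eqref{eq:u}.

Let $\alpha_1+\cdots+\alpha_n=r$. Some $\alpha_i$ is not divisible by $p$,
so $S^\alpha$ is a summand of $E\otimes S^\beta$ for some $\beta$ with
$\beta_1+\cdots+\beta_n=r-1$. Coevaluation and evaluation make $E$ a
summand of $E\otimes E^*\otimes E$. Applying this $n-1$ times, we see that
$S^\alpha$ is a summand of
$$(E^*)^{\otimes(n-1)}\otimes(E\otimes S^{\beta_1})\otimes\cdots\otimes
(E\otimes S^{\beta_n}).$$
Thus $\wfd(S^\alpha)\le\sum_iu(\beta_i)\le(p-2)\fl{r/p}$, and the result
follows from~\eqref{eq:reduce}.
\end{proof}

\section{Lower bounds}

All our lower bounds come from the single complex $(K_p)$.

\begin{lem}\label{lem:trace}
Suppose $2\le n\le p$ and $m\ge0$. Then $g(n,pm)\ge(n-1)m$.
\end{lem}
\begin{proof}
We may assume $m\ge1$. For $0\le a<p$ the module $S^a$ is a summand of
$E^{\otimes a}$ by (P4), and so is tilting. Hence $(K_p)$ is a tilting
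resolution of $S^p$ of length $n-1$. Its last two terms are
$U=D\otimes S^{p-n}$ and $\Lambda^{n-1}\otimes N$, where $N=S^{p-n+1}$. By
(P5) we have $\delta(U)\ne0$ and $\delta(N)=0$.

The $m$th tensor power of this resolution is a tilting resolution
$T_\bullet$ of $M=(S^p)^{\otimes m}$, of length $d=(n-1)m$. Here
$T_d=U^{\otimes m}$, so $\delta(T_d)\ne0$. Also $T_{d-1}\cong X\otimes N$,
where $X$ is the sum of $m$ copies of
$U^{\otimes(m-1)}\otimes\Lambda^{n-1}$. The partial trace over $X$ of any
$f\in\End_G(X\otimes N)$ lies in $\End_G(N)=k$, so $\tr(f)$ is a multiple
of $\delta(N)=0$.

If the differential $\partial:T_d\to T_{d-1}$ had a retraction $\rho$, we
would get
$$\delta(T_d)=\tr(\rho\partial)=\tr(\partial\rho)=0,$$
a contradiction. So the cokernel of $\Hom_G(T_{d-1},T_d)\to\End_G(T_d)$ is
non-zero. This cokernel is $\Ext^d_G(M,T_d)$, and $T_d$ has a good
filtration. Hence $\wfd(M)\ge d$.
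\end{proof}

\begin{lem}\label{lem:mono}
\begin{enumerate}
\item[(i)] If $n\ge3$ then $g(n-1,r)\le g(n,r)$.
\item[(ii)] If $p\nmid n$ then $g(n,r)\le g(n,r+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $e$ as in (P3). Every $S(n-1,r)$-module has the form $eM$ for some
$S(n,r)$-module $M$. The functor $M\mapsto eM$ is exact and preserves Weyl
filtrations, so $\wfd(eM)\le\wfd(M)$.

(ii) As $\delta(E)\ne0$, the trivial module is a summand of $E\otimes E^*$.
So any module $M$ is a summand of $M\otimes E\otimes E^*$, and
$\wfd(M)\le\wfd(M\otimes E)$.
\end{proof}

\section{The global dimension of $S(n,r)$}

\begin{thm}\label{thm:main}
Suppose $2\le n<2p$. Then $\glob(S(n,r))=2\gfd(S(n,r))$, and
$$\gfd(S(n,r))=\begin{cases}
(\min\{n,p\}-1)\fl{r/p}&\text{if $n\ne p$ or $p\mid r$,}\\
(p-2)\fl{r/p}&\text{if $n=p\ge3$ and $p\nmid r$,}\\
\fl{r/4}&\text{if $n=p=2$ and $r$ is odd.}
\end{cases}$$
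\end{thm}
\begin{proof}
The first statement is in~\eqref{eq:reduce}. Put $m=\fl{r/p}$ and
$h=\min\{n,p\}$.

Case (i): $n\ne p$ or $p\mid r$. Then $p\nmid n$ or $r=pm$, so
Lemmas~\ref{lem:upper}, \ref{lem:mono} and~\ref{lem:trace} give
$$(h-1)m\ge g(n,r)\ge g(n,pm)\ge g(h,pm)\ge(h-1)m.$$

Case (ii): $n=p\ge3$ and $p\nmid r$. Lemmas~\ref{lem:cancel}
and~\ref{lem:mono} and Case (i) give
$$(p-2)m\ge g(p,r)\ge g(p-1,r)=(p-2)m.$$

Case (iii): $n=p=2$ and $r=2s+1$. By (P6) and~\eqref{eq:reduce}, $g(2,r)$
is the larger of $g(2,s)$ and $g(2,s-1)$, the latter being omitted if
$s=0$. Both are at most $\fl{s/2}$ by Lemma~\ref{lem:upper}. Equality holds
for whichever of $s$ and $s-1$ is even, by Case (i). Hence
$g(2,r)=\fl{s/2}=\fl{r/4}$.
\end{proof}

The hypothesis $n<2p$ always holds for $n=2$ and $n=3$, so we recover
Parker's formulas.

\begin{cor}\label{cor:main}
For $n=2$ and $n=3$ we have $\glob(S(n,r))=2\gfd(S(n,r))$, with the values
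\begin{align*}
\glob(S(2,r))&=\begin{cases}
r&\text{if $p=2$ and $r$ is even,}\\
2\fl{r/4}&\text{if $p=2$ and $r$ is odd,}\\
2\fl{r/p}&\text{if $p\ge3$,}
\end{cases}\\
\glob(S(3,r))&=\begin{cases}
2\fl{r/2}&\text{if $p=2$,}\\
4r/3&\text{if $p=3$ and $3\mid r$,}\\
2\fl{r/3}&\text{if $p=3$ and $3\nmid r$,}\\
4\fl{r/p}&\text{if $p\ge5$.}
\end{cases}
\end{align*}
\end{cor}

\begin{rem}
The hypothesis $n<2p$ cannot simply be dropped. For $p=2$ the algebra
$S(4,4)$ has global dimension $6$ by~\cite{totaro}, whereas the first case
of Theorem~\ref{thm:main} would give $4$.
\end{rem}

\section{The quantum case}\label{sect:quantum}

In this section $k$ has characteristic $p\ge0$, and $q\in k$ is a primitive
$l$th root of unity with $l\ge2$. Choose $v\in k$ with $v^2=q$, and put
$[i]=(v^i-v^{-i})/(v-v^{-1})$. Then $[i]=0$ if and only if $l\mid i$. Let
$G$ be quantum $\GL_n$. The Dipper--Donkin group with parameter $q$ and the
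Manin group with parameter $v$ differ by a cocycle twist~\cite{ast}. Their
module categories are therefore monoidally equivalent, and we may use
either. We check that (P1)--(P5) hold with $S_q(n,r)$ in place of $S(n,r)$
and $l$ in place of $p$.

Properties (P1)--(P3) are in~\cite[section 4]{donkquant}
and~\cite[2.1, 4.1 and 4.2]{donkbk}.

For (P5), the category $\Mod(G)$ is a ribbon category,
see~\cite[chapter 32]{lusztig} and~\cite{andersen}. We take $\tr$ to be the
quantum trace. Then $\delta(M)$ is the character of $M$ evaluated at
$(v^{n-1},v^{n-3},\ldots,v^{1-n})$, and the formulas in (P5) hold with each
factor $i$ replaced by $[i]$.

For (P4), the quantum symmetric algebra is quadratic and has a basis of
ordered monomials, so its Koszul complex is exact~\cite{priddy}. The terms
are $W_j\otimes S^{a-j}$, where $W_j\subseteq E^{\otimes j}$ is the module
of $q$-antisymmetric tensors. This has the character of the simple module
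$\Lambda^j$, and so is isomorphic to it. Likewise
$\Lambda^{n-1}\cong D\otimes E^*$. The inclusion of $D$ in
$D\otimes E^*\otimes E$ is a non-zero multiple of the coevaluation, because
$\End_G(E)=k$.

It remains to show that $(K_a)$ splits when $l\nmid a$. Break it into short
exact sequences
$$0\to Z_j\to\Lambda^j\otimes S^{a-j}\to Z_{j-1}\to0,\qquad Z_0=S^a.$$
By Pieri's rule and induction on $j$, each non-zero $Z_j$ has the
character, and hence the composition factors, of $\nabla(a-j,1^j)$. The
hooks $(a-j+1,1^{j-1})$ and $(a-j,1^j)$ differ in one box, which has
content $a-j$ in the first and $-j$ in the second. Partitions in the same
block of $S_q(n,a)$ have the same $l$-core~\cite{cox}, and so the same
multiset of contents modulo $l$. Thus $Z_j$ and $Z_{j-1}$ lie in different
blocks when $l\nmid a$, and the sequence splits.

Finally, the quantum form of (P6) says that for $l=2$ the algebra
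$S_q(2,2s+1)$ is Morita equivalent to the product $S(2,s)\times S(2,s-1)$
of classical Schur algebras. The functors are the same, with $\mathrm F$
the quantum Frobenius twist, see~\cite[lemma 6.10]{coxerd}.

\begin{thm}\label{thm:quantum}
Suppose $2\le n<2l$. Then $\glob(S_q(n,r))=2\gfd(S_q(n,r))$, and
$$\gfd(S_q(n,r))=\begin{cases}
(\min\{n,l\}-1)\fl{r/l}&\text{if $n\ne l$ or $l\mid r$,}\\
(l-2)\fl{r/l}&\text{if $n=l\ge3$ and $l\nmid r$,}\\
\fl{r/(2p)}&\text{if $n=l=2$ and $r$ is odd,}
\end{cases}$$
where the last value is read as $0$ if $p=0$.
\end{thm}
\begin{proof}
Sections 1--3, and Cases (i) and (ii) of Theorem~\ref{thm:main}, use only
(P1)--(P5) and never use that $p$ is prime. They therefore hold with $l$ in
place of $p$. This proves the first statement and the first two cases.

Let $n=l=2$ and $r=2s+1$. As $q=-1\ne1$ we have $p\ne2$. By the Morita
equivalence above, $\glob(S_q(2,r))$ is the global dimension of
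$S(2,s)\times S(2,s-1)$. If $p=0$ this algebra is semisimple. If $p$ is
odd, Corollary~\ref{cor:main} gives the value $2\fl{s/p}=2\fl{r/(2p)}$.
\end{proof}

For $n=2$ this is~\cite[theorem 3.10]{parker1}. For $n=3$ it is the formula
anticipated at the end of that paper.

\end{document}
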